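\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\len}{len}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\title{The error term in the tolerated Tverberg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the error term in the tolerated Tverberg theorem depends on the dimension $d$ and the number of parts $r$. For every $r\ge2$ and every tolerance $t$ with $d^3\le t\le d^{O(1)}$, the number of points needed is $rt+\Theta\big(r\sqrt{td\min\{d,\log r\}}\big)$. For all larger $t$ we find the error term up to a factor polylogarithmic in $t$. If $r\le 2^{\sqrt d}$, the estimates hold from $t=d\log r$ on, and this is the threshold beyond which $(1+o(1))rt$ points suffice.
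\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Tverberg's theorem \cite{Tve}, any $(d+1)(r-1)+1$ points in $\R^d$ can be split into $r$ parts whose convex hulls meet. The tolerated version asks that the hulls still meet after any $t$ points are deleted. We write $N(d,t,r)$ for the least $N$ such that every set $X$ of at least $N$ points in $\R^d$ has a partition $A_1,\dots,A_r$ with $\bigcap_i\conv(A_i\setminus Y)\ne\emptyset$ whenever $|Y|\le t$.

The problem goes back to Larman \cite{Lar}. Soberón and Strausz \cite{SS} proved that $N(d,t,r)\le(r-1)(t+1)(d+1)+1$, and Mulzer and Stein \cite{MS} settled the case $d=1$. García-Colín, Raggi and Roldán-Pensado \cite{GRR} discovered that $N(d,t,r)=rt+o(t)$ for fixed $d$ and $r$. Using random partitions, Soberón \cite{Sob} obtained an explicit error term. Together with Helly's theorem, his results bound it by $\tilde O(r\sqrt{dkrt}+r^2dk)$, where $k=\min\{r,d+1\}$ and logarithmic factors are hidden.

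Recently Lopez and Soberón \cite{LS} connected the problem with the discrepancy of half-spaces and showed that
$$N(d,t,r)=rt+\Theta_{d,r}\big(t^{1/2-1/(2d)}\big)\qquad\text{for fixed }d,r\ge2.$$
They remark that their constants can be bounded polynomially in $d$ and $r$, but they do not determine this dependence. Here we let all three parameters vary. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds for all $d,r\ge2$, with $L=\min\{d,\log r\}$.
\begin{enumerate}
\item[(i)] For every $t\ge0$ we have $N(d,t,r)\le rt+Cr\big(\sqrt{tdL}+dL\big)$.
\end{enumerate}
Suppose further that $t\ge dL^2$, or that $t\ge dL$ and $L\le\sqrt d$.
\begin{enumerate}
\item[(ii)] If $t\le d^a$ for a positive integer $a$, then $N(d,t,r)\ge rt+c^a\,r\sqrt{tdL}$.
\item[(iii)] With $\lambda=\min\{d,\log(4t/(dL))\}$, and with no upper restriction on $t$,
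$$\lambda^{-C}\le\frac{N(d,t,r)-rt}{r\sqrt{dL}\;t^{1/2-1/(2d)}}\le\lambda^{C}.$$
\end{enumerate}
\end{theorem}

Thus, for $d^3\le t\le d^a$ and every $r\ge2$,
$$N(d,t,r)=rt+\Theta_a\Big(r\sqrt{td\min\{d,\log r\}}\Big).$$
In this range the error per part grows like $\sqrt{\log r}$ until $r$ is exponential in $d$, and then it stops growing. Part (iii) contains the theorem of Lopez and Soberón. We also learn how large $t$ must be for the conclusion of \cite{GRR} to hold.

\begin{corollary}\label{cor:threshold}
Along any sequence of parameters with $d\ge2$, $t\ge1$ and $2\le r\le2^{\sqrt d}$, we have $N(d,t,r)=(1+o(1))rt$ if and only if $t/(d\log r)\to\infty$.
\end{corollary}

A Tverberg partition is destroyed by up to $d+1$ half-spaces acting together. The upper bound in \cite{LS} estimates the half-spaces one at a time, and the lower bound there uses only two. We treat them jointly in both directions. Section \ref{sec:prelim} collects our tools. In Sections \ref{sec:grids} and \ref{sec:blocks} we construct sets with small tolerance, and in Section \ref{sec:general} we partition arbitrary sets. Theorem \ref{thm:main} is deduced in Section \ref{sec:final}, which ends with the cases that we leave open.

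\section{Preliminaries}\label{sec:prelim}

Throughout, $d,r\ge2$ and $\alpha=\frac12-\frac1{2d}$. The letters $c,C$ denote positive absolute constants that may change from line to line, and the constants in $O(\cdot)$ are absolute. A set $X\subset\R^d$ may have repeated points, which count as different elements. We write $\mu$ for the uniform probability measure on $X$.

\subsection{Covers}

A \emph{cover} of $X$ is a tuple $\ell=(\ell_1,\dots,\ell_r)$ of affine functions whose sum is positive on $X$. Its \emph{cost} for a partition $A_1,\dots,A_r$ is $\sum_i|\{x\in A_i:\ell_i(x)>0\}|$. A tuple is \emph{sparse} if at most $d+1$ of its entries are nonzero. The following separation lemma is standard.

\begin{lemma}\label{lem:cover}
The least size of a set $Y$ with $\bigcap_i\conv(A_i\setminus Y)=\emptyset$ equals the least cost of a cover, and this cost is attained by a sparse cover.
\end{lemma}

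\begin{proof}
Given a cover, delete the points counted by its cost. A common point of the remaining hulls would lie in $\conv X$ and satisfy $\ell_i\le0$ for all $i$, which is impossible.

Conversely, given $Y$, Helly's theorem gives at most $d+1$ of the hulls with empty intersection. If the $i$th is empty, take $\ell_i=1$. Otherwise, separating their product from the diagonal gives linear functions $f_i$ with $\sum f_i=0$ and $\sum\max_{A_i\setminus Y}f_i<0$, and we take $\ell_i=f_i-\max_{A_i\setminus Y}f_i$. With zeros in the other entries, this is a cover of cost at most $|Y|$.
\end{proof}

Let $\tau(X)$ be the maximum of this least cost over all partitions, and put
$$\Delta(m)=\max\{m-\tau(X):X\subset\R^d,\ |X|=rm\}\le m.$$
After subtracting a small constant from its entries, a cover stays a cover of the same cost under small perturbations of $X$. So repeated points do not affect $\Delta(m)$, and
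\begin{equation}\label{eq:NDelta}
N(d,t,r)\le rm\quad\text{if and only if}\quad\Delta(m)<m-t.
\end{equation}

\subsection{Half-spaces}

Let $\mathcal H$ be the family of sets $\{x\in X:f(x)>0\}$ with $f$ affine. We identify such a set with the function equal to $1$ on it and $-1$ elsewhere. We use three known facts.

First, for $0<\eta\le1$ there is an \emph{$\eta$-dense} subfamily of size at most $(C/\eta)^d$: every member of $\mathcal H$ differs from one of its members on a set of measure at most $\eta$. This is Haussler's bound $e(v+1)(2e/\eta)^v$ for families of VC-dimension $v$ \cite{Hau}, applied separately to upper and lower half-spaces, for which $v\le d$.

Second, by Dudley's entropy bound \cite[Chapter 13]{BLM}, independent uniform signs $\eps_x$ satisfy
\begin{equation}\label{eq:vc}
\E\max_{h\in\mathcal H}\Big|\sum_{x\in Y}\eps_xh(x)\Big|\le C\sqrt{d|Y|}\qquad\text{for all }Y\subset X.
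\end{equation}

Third, by the $\eps$-net theorem \cite[Chapter 10]{MatBook}, there is a set $B\subset X$ with $|B|\le Cd/\eta^2$ such that two members of $\mathcal H$ that agree on $B$ differ on a set of measure at most $\eta$. The family $\mathcal H$ has at most $(C/\eta^2)^{d+1}$ traces on $B$.

\subsection{Random signs}

We use the Hoeffding, bounded differences and symmetrization inequalities freely; see \cite{BLM}. Let $\eps$ be uniform in $\{\pm1\}^n$. The \emph{contraction principle} says that $\E\sup_{v\in T}\sum_i\eps_i\phi(v_i)\le\E\sup_{v\in T}\sum_i\eps_iv_i$ for bounded $T\subset\R^n$ and $1$-Lipschitz $\phi$. By \emph{Talagrand's inequality}, a convex $\rho$-Lipschitz function $F$ on $\R^n$ satisfies
\begin{equation}\label{eq:tal}
\E e^{s(F(\eps)-\E F(\eps))}\le e^{Cs^2\rho^2}\qquad\text{for all real }s.
\end{equation}
Both can be found in \cite{BLM}. The Khinchin--Kahane inequality \cite{LO} and symmetry give, for vectors in a Euclidean space,
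\begin{equation}\label{eq:kk}
\E\Big\|v+\sum_i\eps_iv_i\Big\|_2\ge\Big(\frac12\sum_i\|v_i\|_2^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:smallball}
If a matrix $M$ with $k$ rows has at least $\theta k$ singular values that are at least $\rho$, then for every vector $v$ we have $\|v+M\eps\|_1\ge c\theta^2\rho k$ with probability at least $1-e^{-c\theta k}$.
\end{lemma}

\begin{proof}
Delete a fixed set of $h=\lfloor c_1\theta^2k\rfloor$ rows, where $c_1\le1/2$. By interlacing, $\theta k/2$ singular values remain at least $\rho$. So what is left of $v+M\eps$ has Euclidean norm at least $\rho\|v'+P\eps\|_2$, for some vector $v'$ and some orthogonal projection $P$ of rank at least $\theta k/2$. By \eqref{eq:kk} and \eqref{eq:tal}, this norm is at least $\rho\sqrt{\theta k}/4$ except with probability $e^{-c_2\theta k}$. If $c_1$ is small, there are at most $e^{c_2\theta k/2}$ sets of $h$ rows, so with the required probability the bound holds for all of them. Deleting the $h$ entries of largest absolute value from a vector $x$ leaves Euclidean norm at most $\|x\|_1/\sqrt{h+1}$, and the lemma follows.
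\end{proof}

Finally, we need the \emph{partial coloring lemma} of Lovett and Meka \cite{LM}. Let $x^0\in[-1,1]^n$, let $v_j\in\R^n$, and let $\lambda_j\ge0$ satisfy $\sum_je^{-\lambda_j^2/16}\le n/16$. Then some $x\in[-1,1]^n$ has at least $n/2$ coordinates equal to $\pm1$ and satisfies $|\ip{x-x^0}{v_j}|\le\lambda_j\|v_j\|_2$ for all $j$.

\section{Tolerance of point sets}\label{sec:sets}

\subsection{Tolerance of grids}\label{sec:grids}

When $m$ is very large we use a grid, as in \cite{LS}, together with Alexander's distance method \cite{Ale}. Repeating the points makes the bound independent of $r$.

\begin{prop}\label{prop:grid}
For every $m\ge1$ we have $\Delta(m)\ge cm^\alpha/d$.
\end{prop}

\begin{proof}
Let $g=\lceil(3m)^{1/d}\rceil$ and let $U$ consist of $3m$ points of $\{1,\dots,g\}^d$. We claim that for every $a\in\R^U$ some half-space $h\colon U\to\{\pm1\}$ has $|\ip ah|\ge c\|a\|_2/(d\sqrt g)$. Subtracting its mean from $a$ changes $\|a\|_2$ and each $\ip ah$ by at most $|\ip a1|$, and $h=1$ is allowed, so we may assume $\ip a1=0$.

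Choose $h$ with a uniform unit normal and an offset uniform in $[-g\sqrt d,g\sqrt d]$. It separates $u$ from $u'$ with probability $\gamma\|u-u'\|_2$, where $\gamma\ge1/(2gd^{3/2})$. Hence
$$\E\ip ah^2=-2\gamma\sum_{u,u'}a_ua_{u'}\|u-u'\|_2=\frac\gamma{\sqrt\pi}\int_0^\infty\sum_{u,u'}a_ua_{u'}e^{-s\|u-u'\|_2^2}\,\frac{ds}{s^{3/2}}.$$
The last sum is always nonnegative, and for $s\ge4d$ it is at least $\|a\|_2^2/2$ by diagonal dominance. This proves the claim.

Place $rm$ points on $U$, at most $r/2$ at each location. Given a partition, let $a_i\in\R^U$ count the points of $A_i$. For any $i,i'$ and $h$ there is a cover of cost $\frac12(|A_i|+|A_{i'}|)-\frac12|\ip{a_i-a_{i'}}h|$, which gives one side of $h$ to each of the two parts. Take $i,i'$ independent and uniform. Every location is missed by at least half of the parts, so $\E\|a_i-a_{i'}\|_1\ge m$ and $\E\|a_i-a_{i'}\|_2\ge\sqrt{m/3}$. By the claim, some cover costs at most $m-c\sqrt m/(d\sqrt g)$.
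\end{proof}

\subsection{Tolerance of random blocks}\label{sec:blocks}

To gain the factor $\sqrt{dL}$ we take many copies of one configuration and attack a different part in each copy.

Let $K=2^p\ge2$ and let $U=\{(x,x^3):x\in\F_{2^p}\}\subset\F_2^{2p}$. Four elements of $U$ add up to zero only if they are equal in pairs. So for a uniform random character $\psi\colon\F_2^{2p}\to\{\pm1\}$ and $a\in\R^U$ we have $\E\ip a\psi^2=\|a\|_2^2$ and $\E\ip a\psi^4\le3\|a\|_2^4$. By Hölder's inequality,
\begin{equation}\label{eq:sidon}
\|a\|_2/\sqrt3\le\E|\ip a\psi|\le\|a\|_2.
\end{equation}

A \emph{$D$-block} in $\R^{d'}$ is the set $Z=U\times[rD]$ together with a map $y\colon Z\to\R^{d'}$. Functions on $U$ are also regarded as functions on $Z$. A \emph{face} is the zero set of an affine function of $y$ that is nonnegative on $Z$. A \emph{test} is a map $\varphi\colon Z\to\{\pm e_1,\dots,\pm e_g\}\subset\R^g$, for some $g$, such that for every $\eps\in\{\pm1\}^g$ the set $\{\ip\eps\varphi=-1\}$ is a disjoint union of four faces, possibly empty.

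Given a partition $A_1,\dots,A_r$ of $Z$ and $f\colon Z\to\R^g$, put $f(A)=\sum_{z\in A}f(z)$ and
$$W(f)=\max\E\ip\eps{f(A_i)},$$
where the maximum is over all couplings of a uniform $\eps\in\{\pm1\}^g$ with a uniform $i\in[r]$. This is a seminorm. The block is \emph{hard} if there is a random pair $(\psi,\varphi)$ of a character and a test such that
$$\E W(\psi\varphi)\ge c_*D\sqrt K\qquad\text{for every partition of }Z.$$
Here $c_*>0$ is an absolute constant, small enough for Lemmas \ref{lem:first} and \ref{lem:second}.

\begin{lemma}\label{lem:copies}
Suppose there is a hard $D$-block in $\R^{d'}$. Let $P,k\ge1$ and $m\ge PDK$.
\begin{enumerate}
\item[(a)] If $d\ge d'+(P+1)(2p+1)$, then $\Delta(m)\ge cPD\sqrt K/p$.
\item[(b)] If $d\ge d'+P+1+k2^{\lceil2p/k\rceil}$, then $\Delta(m)\ge cPD\sqrt K/2^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a partition, write $\delta(E)=|E|/r-\min_i|A_i\cap E|\ge0$. For a face $F$ and $V\subset U$ let $F_V=F\cap(V\times[rD])$. If $\varphi$ is a test, then $\ip\eps{1_V\varphi}=1_{Z_V}-2\sum1_{F_V}$, where the sum is over the four faces belonging to $\eps$. In the definition of $W$ we may replace $f(A_i)$ by $f(A_i)-f(Z)/r$. The term $1_{Z_V}$ then contributes zero, because $i$ is uniform. Hence
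\begin{equation}\label{eq:Wdelta}
W(1_V\varphi)\le8\,\E\delta(F_V),
\end{equation}
where $F$ is a random one of the four faces belonging to a random $\eps$.

Let $X$ consist of copies $Z^1,\dots,Z^P$ of $Z$ and of a set $Z^0$ of $r(m-PDK)$ repetitions of one element of $Z$. View $U$ as a subset of $\{0,1\}^{2p}$.

In case (a), place an element $z\in Z^a$ with first coordinate $u$ at $(y(z),(1,u)\otimes e_a)$. Call the sets $V_j=\{u:\ip\xi u\ge j\}$ admissible, where $\xi\in\{0,1\}^{2p}$ and $j$ is an integer. The identity $(-1)^{\ip\xi u}=1_{V_0}+2\sum_{j=1}^{2p}(-1)^j1_{V_j}$ writes each character as a combination of admissible sets with coefficients of total absolute value $\Lambda=4p+1$.

In case (b), cut $u$ into strings $u_1,\dots,u_k$ of at most $\lceil2p/k\rceil$ bits, and place $z$ at $(y(z),e_a,e_{u_1},\dots,e_{u_k})$. Call $V$ admissible if it is defined by restricting each $u_j$ to a set of values. Now characters are such combinations with $\Lambda=2^k$.

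Fix a partition of $X$, and apply hardness, the triangle inequality for $W$ and \eqref{eq:Wdelta} in every copy. The resulting distribution of $(F,V)$ is the same in all copies. So for some face $F$ and some admissible $V$, the copies of $F_V$ satisfy
$$\sum_{a=1}^P\delta(F_V^a)\ge c_*PD\sqrt K/(8\Lambda).$$

Let $\omega\ge0$ be an affine function of $y$ defining $F$, and let $M$ be large. In case (a), consider the functions
$$1_{Z^a}\cdot\big(\tfrac14\pm(\ip\xi u-j+\tfrac12)\big)-M\omega\quad(0\le a\le P)\qquad\text{and}\qquad2(P+1)M\omega.$$
In case (b), add to $\omega$ the coordinates of the values excluded by $V$, and consider the functions $1_{Z^a}-M\omega$ and $(P+1)M\omega$. In both cases the functions are affine on $X$ and have positive sum. The sets $E$ on which they are positive partition $X$ and include all the sets $F_V^a$. Assign each function to an index $i$ minimizing $|A_i\cap E|$, and let $\ell_i$ be the sum of the functions assigned to $i$. This cover costs at most $m-\sum_E\delta(E)$.
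\end{proof}

It remains to construct hard blocks. The \emph{cells} of a partition of $Z$ are the $rK$ sets $A_i\cap(\{u\}\times[rD])$. A cell is \emph{regular} if its size lies in $[D/2,2D]$, and the partition is \emph{regular} if at least three quarters of its cells are.

\begin{observation}\label{obs:regular}
To prove hardness it suffices to treat regular partitions. Indeed, the constant test $\varphi=1$ may be used with probability $1/2$. Drawing two parts and giving $\eps=1$ to the one with larger $\psi(A_i)$ shows that $W(\psi)\ge\frac12\E_i|\psi(A_i)-\psi(Z)/r|$. If the partition is not regular, \eqref{eq:sidon} and $\|a\|_2\ge\|a\|_1/\sqrt K$ then give $\E W(\psi)\ge cD\sqrt K$.
\end{observation}

For $v_1,\dots,v_R\in\R^g$ with $2^g\mid R$, let $w(v_1,\dots,v_R)$ be the maximum of $\frac1R\sum_i\ip{\eps(i)}{v_i}$ over all assignments that use each word $\eps\in\{\pm1\}^g$ equally often. This is a seminorm, and $w^2\le\frac gR\sum_i\|v_i\|_2^2$. If $R\le r$, then $W(f)\ge\frac Rrw(f(A_1),\dots,f(A_R))$. Also $W(f)\ge\E w(f(A_{i_1}),\dots,f(A_{i_R}))$ for independent uniform indices $i_1,\dots,i_R$.

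\begin{observation}\label{obs:tournament}
There are perfect matchings $\Pi_1,\dots,\Pi_g$ of $[R]$, with $\Pi_b$ depending only on the first $b-1$ coordinates of the vectors, such that
$$w(v_1,\dots,v_R)\ge\frac1R\sum_{b=1}^g\ \sum_{\{i,i'\}\in\Pi_b}|v_{ib}-v_{i'b}|.$$
To see this, build the words letter by letter. At step $b$, pair up by a fixed rule the indices whose first $b-1$ letters agree. In each pair give $+1$ to an index with the larger $b$th coordinate and $-1$ to the other.
\end{observation}

The next proof exposes a random configuration in stages and takes a union bound over all partitions. Wei \cite{Wei} uses a similar scheme for Tusnády's problem.

\begin{lemma}\label{lem:first}
If $1\le D\le\log r$, there is a hard $D$-block in dimension $O(D\log r)$.
\end{lemma}

\begin{proof}
For $s\in[q]$ and $z\in Z$, choose $\varphi_s(z)=\zeta_s(z)e_{b_s(z)}$ independently and uniformly from $\{\pm e_1,\dots,\pm e_D\}$. With $y=(\varphi_1,\dots,\varphi_q)$, each $\varphi_s$ is a test. Let $R$ be the largest power of two not exceeding $r$, and fix a regular partition. Its first $R$ parts have at least $RK/2$ regular cells.

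For each $s$ and each of these cells, mark one element for every value that $b_s$ takes on the cell. Each of the first $\lceil D/2\rceil$ elements of a cell brings a new value with conditional probability at least $1/2$. So there are at least $qRKD/16$ marks, except with probability $e^{-cqRKD}$. Condition on such values of the $b_s$ and on all unmarked signs.

For each $s$ and $\psi$, apply Observation \ref{obs:tournament} to $v_i=(\psi\varphi_s)(A_i)$, and put $\Gamma_{s,b}=\E_\psi\frac1R\sum_{\Pi_b}|v_{ib}-v_{i'b}|$. Expose the marked signs in lexicographic order of $(s,b)$, and let $k_{s,b}$ be the number exposed at step $(s,b)$. Given the past, $\Gamma_{s,b}$ is a convex function of these signs. It is $R^{-1/2}$-Lipschitz by \eqref{eq:sidon}, since each cell contains at most one of them. Each difference $v_{ib}-v_{i'b}$ involves at most $2K$ of them, so by \eqref{eq:kk} the conditional mean of $\Gamma_{s,b}$ is at least $k_{s,b}/(2R\sqrt K)$.

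These means add up to at least $qD\sqrt K/32$. Applying \eqref{eq:tal} at each of the $qD$ steps gives $\sum\Gamma_{s,b}\ge qD\sqrt K/64$, except with probability $e^{-cqRKD}$. When this inequality holds, $\E_{s,\psi}W(\psi\varphi_s)\ge D\sqrt K/128$. There are only $r^{rKD}$ partitions, so for $q=\lceil C\log r\rceil$ one choice of $y$ works for all regular ones.
\end{proof}

This block fits in $\R^d$ with $D$ of order $\log r$ only if $\log r=O(\sqrt d)$. For larger $r$ we use products of two coordinates as tests. We must also repeat points, so the next lemma concerns weights instead of partitions.

Let $g\le K$ be a power of two, $R=2^g$ and $Q=U\times[R^2]$. The first $\log g$ bits of $u$ determine its \emph{group} $b(u)\in[g]$. The $K/g$ characters that depend only on the next $p-\log g$ bits form a set $\Psi$, which is an orthogonal basis on each group. Call weights $a_1,\dots,a_R\colon Q\to[0,\infty)$ \emph{$(n,\beta)$-spread} if their total is at most $nRK/\beta$ and one can mark at least $\beta nRK$ pairs $(i,z)$ so that:
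\begin{itemize}
\item each marked pair has $a_i(z)\ge1$ and $a_{i'}(z)=0$ for all $i'\ne i$;
\item for each $i$ and $u$, at most $n$ marked pairs $(i,z)$ have $z\in\{u\}\times[R^2]$.
\end{itemize}
For $f\colon Q\to\R^g$ let $w_a(f)=w(v_1,\dots,v_R)$, where $v_i=\sum_za_i(z)f(z)$.

\begin{lemma}\label{lem:core}
There is an absolute positive integer $\kappa$ with the following property. Let $0<\beta\le1/2$, $R\ge\beta^{-\kappa}$ and $q\ge g\beta^{-\kappa}$, and let $[q]$ be divided into batches of size $n$. Then there are functions $\xi_s,\zeta_s\colon Q\to\{\pm1\}$, $s\in[q]$, such that all $(n,\beta)$-spread weights satisfy
$$\E\,w_a(\psi\,\xi_j\zeta_s\,e_{b(u)})\ge\beta^\kappa\sqrt{gnK}.$$
Here $\psi\in\Psi$ and $s\in[q]$ are uniform, and $j$ is uniform in the batch of $s$.
\end{lemma}

\begin{proof}
Choose all signs at random. We first fix the weights and their marks. Put $k=nRK/g$, and let $k_b\le k$ be the number of marks in group $b$. At least $\beta g/2$ groups have $k_b\ge\beta k/2$; call them heavy.

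Apply Observation \ref{obs:tournament} for each $(s,j,\psi)$. Let $\Gamma_{s,b}$ be the average of the $k/2$ numbers $|v_{ib}-v_{i'b}|$ obtained as $j$, $\psi$ and $\{i,i'\}\in\Pi_b$ vary. Then $\E w_a\ge\frac1{2q}\sum_{s,b}\Gamma_{s,b}$. Expose the unmarked signs first, and then the marked ones group by group and, within a group, batch by batch.

Consider a heavy group $b$ and a batch $J$. Given the past, all matchings $\Pi_b$ are known. For $s\in J$ we have $\Gamma_{s,b}=\frac2k\|v+M_s\zeta\|_1$, where $\zeta$ lists the $k_b$ marked values of $\zeta_s$ in the group and $v$ does not depend on them. The column of $M_s$ for the mark $(i,z)$ has entry $\pm a_i(z)\psi(z)\xi_j(z)$ in each row $(j,\psi,\{i,i'\})$ whose pair contains $i$, and zeros elsewhere. Replacing each $a_i(z)$ by $(nK/g)^{-1/2}$ gives a matrix $\bar M_s$ with unit columns. By orthogonality of $\Psi$,
$$\bar M_s^{T}\bar M_s\preceq2\bigoplus_{i,u}G_{i,u},\qquad G_{i,u}=\Big(\frac1n\sum_{j\in J}\xi_j(z)\xi_j(z')\Big)_{z,z'},$$
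where $z,z'$ run over the at most $n$ marks belonging to $(i,u)$. So the singular values $\sigma$ of $\bar M_s$ satisfy $\sum\sigma^2=k_b$ and $\E\sum\sigma^4\le8k_b$. By Hölder's inequality, the trace norm $\|\bar M_s\|_*=\sum\sigma$ is at most $k_b$ and has mean at least $k_b/3$.

The average of $\|\bar M_s\|_*$ over $s\in J$ is a convex $\sqrt{k_b/n}$-Lipschitz function of the marked signs $\xi_j(z)$. By \eqref{eq:tal} it is at least $k_b/4$, except with probability $e^{-c\beta kn}$. Then at least $n/8$ indices $s\in J$ have $\|\bar M_s\|_*\ge k_b/8$. For each of them, Cauchy--Schwarz shows that $k_b/256$ singular values of $\bar M_s$ are at least $1/16$. As $a_i(z)\ge1$, the corresponding singular values of $M_s$ are at least $\sqrt{nK/g}/16$. Lemma \ref{lem:smallball} now gives $\Gamma_{s,b}\ge c\beta^2\sqrt{nK/g}$ except with probability $e^{-c\beta k}$, independently for these $s$. The probability of $n/16$ or more failures is at most $2^ne^{-c\beta kn/16}$. Since $\beta k\ge\beta^{1-\kappa}$ is large, we conclude that
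$$\sum_{s\in J}\Gamma_{s,b}\ge c\beta^2n\sqrt{nK/g}$$
except with conditional probability $e^{-c\beta kn}$.

There are $T\ge\beta gq/(2n)$ pairs of a heavy group and a batch. The probability that half of them fail is at most $2^Te^{-c\beta knT/2}$. Hence, for an absolute $c_1>0$,
\begin{equation}\label{eq:fixed}
\E w_a\ge c_1\beta^3\sqrt{gnK}\qquad\text{except with probability }e^{-c\beta^2q\,nRK}.
\end{equation}
The bound on the total weight has not been used so far.

Let $\gamma=1/\lceil36c_1^{-2}\beta^{-7}\rceil$ and $S=\lceil3nRK/(\beta\gamma)\rceil$. The number of weight systems with values in $\gamma\mathbb Z$ and total at most $3nRK/\beta$ is at most
$$\binom{R^3K+S}S\le\big(e(R^2+1)\big)^S\le e^{Cg\beta^{-8}nRK}.$$
If $\kappa$ is large, some choice of signs therefore satisfies the inequality in \eqref{eq:fixed} for all such systems that admit marks as above. Fix these signs.

Given spread weights $a$, round each one independently and without bias to an adjacent multiple of $\gamma$, obtaining $a'$. The marks remain valid, and the variance of $a_i'(z)$ is at most $\gamma a_i(z)$. By the bound $w^2\le\frac gR\sum\|v_i\|_2^2$, the mean of $|\E w_a-\E w_{a'}|$ is at most $\sqrt{\gamma gnK/\beta}$. By Markov's inequality, some $a'$ has total at most $3nRK/\beta$ and $|\E w_a-\E w_{a'}|\le3\sqrt{\gamma gnK/\beta}$. Thus $\E w_a\ge\frac12c_1\beta^3\sqrt{gnK}$.
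\end{proof}

\begin{lemma}\label{lem:second}
There is an absolute $D_0$ such that for $D_0\le D\le\min\{K,\log r\}$ there is a hard $D$-block in $\R^{20D}$.
\end{lemma}

\begin{proof}
Let $B=2^{3\kappa+5}$. For every level $l\ge0$ with $B^l\le2D$, put
$$\beta_l=2^{-l}/(288B),\qquad n_l=\lceil2D/B^l\rceil\le4D/B^l.$$
Let $g_l$ be the largest power of two not exceeding $\beta_l^{\kappa+1}D$, let $R_l=2^{g_l}$, and let $q_l$ be the least multiple of $n_l$ that is at least $\beta_lD$. We have $c\sqrt D\le g_l\le D/2$, so $\max\{2D,\beta_l^{-\kappa}\}\le R_l\le r/2$ when $D_0$ is large.

Apply Lemma \ref{lem:core} at each level, and pull its functions back to $Z$ by reducing the second coordinate modulo $R_l^2$. The fibres of this reduction have at most $rD/R_l^2+1\le r/R_l$ elements, and each lies in a fibre of the next level. Let $y$ list the functions $\xi_s$, $\zeta_s$ and $e_{b(u)}$ of all levels. This takes $\sum_l(2q_l+g_l)\le20D$ coordinates. Each $\xi_j\zeta_se_{b(u)}$ is a test, with one face for each value of $(\xi_j,\zeta_s)$.

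Fix a regular partition and a regular cell. Let $h_l\le n_l$ be the number of fibres of level $l$ that contain at least $B^l$ elements of the cell. Let $m_l$ be the number of elements of the cell in those fibres, with $m_l=0$ beyond the last level. Then $m_0\ge D/2$, and $m_l-m_{l+1}\le B^{l+1}h_l$ because the fibres are nested. Hence $\sum_lh_l/n_l\ge1/(8B)$. Put $h_l=0$ for the other cells. For some level $l$, the average of $h_l/n_l$ over all cells is then at least $2^{-l}/(32B)=9\beta_l$. We work at this level and drop the subscript.

Draw $R$ parts independently and uniformly. Let $a_i(z)$ be $B^{-l}$ times the number of elements of the $i$th drawn part in the fibre $z$. Mark $(i,z)$ if $z$ is one of the fibres counted by $h$ for a cell of that part and no other drawn part meets $z$. The second condition has conditional probability at least $(1-1/R)^{R-1}\ge1/3$. The number of marks is thus at most $nRK$ and has mean at least $3\beta nRK$, so it is at least $\beta nRK$ with probability at least $2\beta$. The total weight has mean $RKD/B^l\le nRK$. Therefore the weights are $(n,\beta)$-spread with probability at least $\beta$, and
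$$\E W(\psi\,\xi_j\zeta_se_{b(u)})\ge\beta^{\kappa+1}B^l\sqrt{gnK}\ge\beta^{3(\kappa+1)/2}B^{l/2}D\sqrt K\ge c\,2^lD\sqrt K.$$
It suffices to use level $l$ with probability $2^{-l-2}$, and the test of Observation \ref{obs:regular} otherwise.
\end{proof}

\subsection{Tolerance of general sets}\label{sec:general}

Now let $X$ be any set of $rm$ points in $\R^d$. For a tuple $\ell$ of affine functions and a uniform vector of signs $\sigma$, let $h_\sigma\in\mathcal H$ be the half-space $\{\sum_i\sigma_i\ell_i>0\}$, and put
$$\hat h_i^\ell(x)=\E_\sigma\,\sigma_ih_\sigma(x).$$
This is positive only if $\ell_i(x)>0$, and $\sum_i\hat h_i^\ell(x)^2\le1$ by Bessel's inequality. In this way the whole tuple is seen through one random half-space.

Let $\theta\ell=(\theta_i\ell_i)_i$, where the $1/\theta_i$ are independent and uniform in $(0,1)$. This rescaling keeps all signs and often makes one entry dominant. It is the precision sampling of Andoni, Krauthgamer and Onak \cite{AKO}. Detecting a dominant entry by random signed sums is the idea behind the count sketch \cite{CCF}.

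\begin{lemma}\label{lem:rescale}
If $\sum_i\ell_i(x)>0$, then with probability at least $1/240$ there is an index $i$ with $\hat h_i^{\theta\ell}(x)\ge0.99$.
\end{lemma}

\begin{proof}
Normalize so that $\sum_i|\ell_i(x)|=1$, and let $z_i=\theta_i|\ell_i(x)|$. Then $\Pr(z_i>s)=|\ell_i(x)|/s$ for $s\ge1$, and $\E z_i^21_{z_i\le4}\le4|\ell_i(x)|$. So for each $i$ we have $\sum_{j\ne i}z_j^2\le16$ with probability at least $1/2$. With probability at least $|\ell_i(x)|/120$, this holds together with $z_i>60$. These events are disjoint, and the positive $\ell_i(x)$ add up to at least $1/2$. On the event of such an index, $\Pr_\sigma(h_\sigma(x)\ne\sigma_i)\le16/3600$ by Chebyshev's inequality.
\end{proof}

Our first partition is uniformly random, as in \cite{Sob}.

\begin{prop}\label{prop:random}
For every $m$ we have $\Delta(m)\le C\sqrt{md\log r}$.
\end{prop}

\begin{proof}
Put $V=d\log r$. We may assume $m\ge V$. For $E\subset X\times[r]$ let $\nu(E)=|E|/|X|$. Let $s_j=0.9-0.1/j$, and for a sparse tuple $\ell$ let $E_j=\{(x,i):\hat h_i^\ell(x)\ge s_j\}$. Bessel's inequality gives $\nu(E_1)\le1$. We claim that there is a set $G_j$ with
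\begin{equation}\label{eq:Gj}
\nu(E_{j+1}\setminus G_j)+\nu(G_j\setminus E_j)\le2^{-j},
\end{equation}
taken from a family of $e^{O(j^6V)}$ sets that does not depend on $\ell$.

Let $\gamma=(s_{j+1}-s_j)/4$ and $\eta=\gamma^22^{-j}/8$. Replace each $h_\sigma$ by a nearest member $\tilde h_\sigma$ of a fixed $\eta$-dense family. By Bessel's inequality, the pairs with $|\E\sigma_i\tilde h_\sigma(x)-\hat h_i^\ell(x)|>\gamma$ have $\nu$-measure at most $4\eta/\gamma^2=2^{-j-1}$. Now average $\sigma_i\tilde h_\sigma(x)$ over $b$ independent samples of $\sigma$. The pairs for which this average is more than $\gamma$ from its mean have expected measure at most $2re^{-b\gamma^2/2}$, which is at most $2^{-j-1}$ for some $b=O(j^5\log r)$. Fix samples achieving this. Let $G_j$ consist of the pairs $(x,i)$ for which $\ell_i$ is not the zero function and the average is at least $s_j+2\gamma$. It satisfies \eqref{eq:Gj}. It is determined by at most $d+1$ indices, $b(d+1)$ signs and $b$ members of the dense family, which proves the claim.

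The sets $T_j=G_j\setminus(G_1\cup\dots\cup G_{j-1})$ satisfy $\nu(T_j)\le3\cdot2^{-j}$ by \eqref{eq:Gj}. As $\ell$ varies, $T_j$ ranges over a family $\mathcal T_j$ of size $e^{O(j^7V)}$. Let $J=\lceil\log(2m/V)\rceil$ and define
$$g^\ell(x,i)=(\hat h_i^\ell(x)-0.9)^+\sum_{j\le J}1_{T_j}(x,i),\qquad f^\ell=\min\{1,\,3000\,\E_\theta g^{\theta\ell}\}.$$
Note that $f^\ell(x,i)=0$ unless $\ell_i(x)>0$. Suppose $\ell$ is a sparse cover. Without the factor $\sum1_{T_j}$, Lemma \ref{lem:rescale} would give $\sum_if^\ell(x,i)\ge1$ for every $x$. So by \eqref{eq:Gj},
$$\frac1r\sum_{x,i}f^\ell(x,i)\ge m(1-3000\cdot2^{-J})\ge m-CV.$$

Put each $x$ in a part $\chi(x)$, chosen independently and uniformly. The cost of $\ell$ is at least $\sum_xf^\ell(x,\chi(x))$, whose mean we have just bounded. By symmetrization, contraction and convexity, the expected supremum over $\ell$ of the mean minus the value of this sum is at most
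$$6000\sum_{j\le J}\E\max_{T\in\mathcal T_j}Z_T,\qquad Z_T=\sup_\ell\sum_{x\in X_T}\eps_x\big(\hat h^\ell_{\chi(x)}(x)-0.9\big)^+,$$
where $X_T=\{x:(x,\chi(x))\in T\}$. Given $\chi$, contraction and \eqref{eq:vc} yield
$$\E_\eps Z_T\le\E_\sigma\E_\eps\max_{h\in\mathcal H}\sum_{x\in X_T}\eps_x\sigma_{\chi(x)}h(x)\le C\sqrt{d|X_T|}.$$
Moreover, $Z_T$ is convex and $\sqrt{|X_T|}$-Lipschitz in $\eps$, so \eqref{eq:tal} gives $\E_\eps\max_TZ_T\le C(j^7V\max_T|X_T|)^{1/2}$. Finally $\E e^{|X_T|}\le e^{(e-1)m\nu(T)}$, so $\E\max_T|X_T|\le C(2^{-j}m+j^7V)$. The sum over $j$ is therefore $O(\sqrt{mV}+J^8V)=O(\sqrt{mV})$. Hence for some $\chi$ every sparse cover costs at least $m-C\sqrt{mV}$.
\end{proof}

To remove the dependence on $r$, we show that each single half-space of a cover can be located, on average, with $O(d)$ bits. A \emph{length function} on a countable set is a function $\len$ with values in $[0,\infty]$ and $\sum e^{-\len}\le1$. Suppose an object is determined by a sequence of choices, each measured by a length function that may depend on the earlier choices. Then the least total length is a length function on the objects.

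\begin{lemma}\label{lem:short}
Let $k$ be the least power of two exceeding $d$. For every $j\ge1$ there is a length function $\len_j$ on the subsets of $X$ with the following property. If $\ell_1,\dots,\ell_k$ are affine functions with positive sum on $X$ and $H_i=\{\ell_i>0\}$, then there are $G_1,\dots,G_k\subset X$ with
$$\sum_i\mu(G_i\cap H_i)\ge1-2^{-j},\quad\sum_i\mu(G_i\setminus H_i)\le2^{-j},\quad\sum_i\len_j(G_i)=O(j^2d^2).$$
\end{lemma}

\begin{proof}
Let $\eta=c_12^{-j}$ with $c_1$ small, and take the set $B$ given by the $\eps$-net theorem. Choose one member of $\mathcal H$ for each trace on $B$, and let $\tilde h$ be the chosen member with the same trace as $h$. For $10j\le a\le\log k$, split $[k]$ into $2^a$ equal intervals, said to have depth $a$.

A \emph{round} is the following experiment. Draw $\theta$, replace $\ell$ by $\theta\ell$, and draw $\sigma$. For each interval $I$ of each depth $a$, draw $64a$ independent vectors $\sigma'$ that agree with $\sigma$ outside $I$ and are uniform on $I$. A pair $(x,i)$ with $i\in I$ \emph{passes} at depth $a$ if the average of $\sigma_i'\tilde h_{\sigma'}(x)$ over these vectors is at least $1/2$. Let $S_i$ be the set of points $x$ for which $(x,i)$ passes at every depth. If there are no depths, then $S_i=X$.

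Given $\theta$ and $\sigma$, the average has mean $w_{i,a}=\E(\sigma_i\tilde h_\sigma(x)\mid\theta,\sigma|_{[k]\setminus I})$. By Hoeffding's inequality, the pair passes with probability at most $e^{-2a}$ if $w_{i,a}\le1/4$, and fails with probability at most $e^{-2a}$ if $w_{i,a}\ge3/4$.

\emph{The sets are small.} Fix $x$, $\theta$ and $\sigma$. By Bessel's inequality, each interval of depth $a$ has at most $16$ indices with $w_{i,a}>1/4$. So the expected number $n_a$ of indices that pass at all depths $\ge a$ satisfies $n_a\le16\cdot2^a+n_{a+1}/4$. Downward induction from $n_{\log k}\le k$ gives $n_a\le32\cdot2^a$. Hence $\E\sum_i\mu(S_i)\le32\cdot2^{10j}$.

\emph{The sets catch many points.} Outside a set of measure $O(\eta)$, every $x$ has $\Pr_{\theta,\sigma}(\tilde h_\sigma(x)\ne h_\sigma(x))\le1/96000$. Fix such an $x$. By Lemma \ref{lem:rescale} and Markov's inequality, with probability at least $1/480$ over $\theta$ there is an $i$ with $x\in H_i$ and $\E_\sigma\sigma_i\tilde h_\sigma(x)\ge0.98$. Then $(1-w_{i,a})_a$ is a nonnegative martingale with mean at most $0.02$. By Doob's inequality it stays below $1/4$ with probability at least $0.92$. Thus $x\in\bigcup_i(S_i\cap H_i)$ with probability at least $1/1000$.

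\emph{The sets have short descriptions.} We use an argument of Peres \cite{Per}. Take two independent sign vectors, and let one random bit for each interval of depth $a$ decide which of them is used there. Then $h_\sigma(x)$ is a threshold function of these $2^a$ bits. The probability that flipping a given bit changes it is the absolute value of its correlation with that bit, so by Bessel's inequality these probabilities add up to at most $2^{a/2}$. Therefore the set $B'=\{x\in B:h_{\sigma'}(x)\ne h_\sigma(x)\}$ has expected size at most $2^{-a/2}|B|$, on average over the intervals of depth $a$. The function $a|B'|+2^{-a/2}|B|$ is a length function on subsets $B'\subset B$.

The set $S_i$ is determined by the trace of $h_\sigma$ on $B$ and by the pairs $(\sigma_i',B')$ for the intervals containing $i$. Since $|B|=O(4^jd)$, the expected total length of $S_1,\dots,S_k$ is at most
$$k\Big(O(jd)+\sum_{10j\le a\le\log k}64a\big(1+(a+1)2^{-a/2}|B|\big)\Big)=O(jd^2).$$

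Now perform $O(j)$ independent rounds, and let $S_i$ be the union of the sets obtained for $i$. By Markov's inequality, if $c_1$ is small, some outcome has $\sum\mu(S_i)\le2^{O(j)}$, total length $O(j^2d^2)$ and $\sum\mu(S_i\cap H_i)\ge1-2^{-j-1}$. For each $S\subset X$, fix in advance a $2^{-Cj}$-dense family of half-spaces of the point set $S$. If $C$ is large, we can choose $G_i$ from the family of $S_i$ so that $\sum\mu(G_i\triangle(S_i\cap H_i))\le2^{-j-1}$. Each such choice adds $O(jd)$ to the length.
\end{proof}

The last two partitions come from recursive splitting, as in \cite{DS}. A set $Y$ that is to be divided into $q\ge2$ parts is split into $Y'$ and $Y\setminus Y'$, which are to be divided into $\lfloor q/2\rfloor$ and $\lceil q/2\rceil$ parts. We start with $Y=X$ and $q=r$. The \emph{share} of a set $E$ is $|Y\cap E|/q$, and the \emph{error} of the split on $E$ is $\big||Y'\cap E|-\frac{\lfloor q/2\rfloor}q|Y\cap E|\big|$. In one step the share changes by at most $3/q$ times the error, and $q$ is multiplied by at most $2/3$.

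\begin{prop}\label{prop:manyparts}
For every $m$ we have $\Delta(m)\le Cd\sqrt m$.
\end{prop}

\begin{proof}
For $T\subset X$, let $\len(T)$ be the least value of $j+\len_1(G^1)+\dots+\len_j(G^j)$ over all representations $T=G^j\setminus(G^1\cup\dots\cup G^{j-1})$. This is a length function. Put $v(T)=d+\len(T)$.

At each split, put the points of $Y$ in $Y'$ independently with probability $\lfloor q/2\rfloor/q$. By \eqref{eq:vc}, symmetrization, bounded differences and a union bound over $T$, some outcome has error at most $C\sqrt{v(T)|Y\cap T|}$ on $T\cap H$, for all $T$ of finite length and all $H\in\mathcal H$. Taking $H=X$, we see that the square root of the share of $T$ grows by at most $C\sqrt{v(T)/q}$ in a step. So it never exceeds $\sqrt{m\mu(T)}+C\sqrt{v(T)}$, and the share of $T\cap H$ changes in total by at most $C(\sqrt{v(T)m\mu(T)}+v(T))$. Consequently
\begin{equation}\label{eq:each}
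|A_i\cap T\cap H|\ge m\mu(T\cap H)-C\sqrt{v(T)m\mu(T)}\qquad\text{for all }i,
\end{equation}
the case $v(T)>m\mu(T)$ being trivial.

Given a sparse cover, pad its nonzero entries with zeros to length $k$, and let $G_i^j$ be the sets from Lemma \ref{lem:short}. Put $T_i^j=G_i^j\setminus(G_i^1\cup\dots\cup G_i^{j-1})$ and $\beta_j=\sum_i\mu(T_i^j\cap H_i)$. Then
$$\beta_1+\dots+\beta_j\ge1-2^{-j},\qquad\sum_i\mu(T_i^j)\le\beta_j+2^{-j},\qquad\sum_iv(T_i^j)=O(j^3d^2).$$
Let $\beta_j'\le\beta_j$ be the increments of the sequence $\min\{1,\beta_1+\dots+\beta_j\}$. They add up to $1$, and $\beta_j'\le2^{1-j}$. Sum \eqref{eq:each} over the nonzero entries, apply Cauchy--Schwarz, and multiply by $\beta_j'/\beta_j$ if $\beta_j>0$. This gives
$$\sum_i|A_i\cap T_i^j\cap H_i|\ge m\beta_j'-Cd\sqrt{j^32^{-j}m}.$$
For each $i$ the sets $T_i^j$ are disjoint. Summing over $j$ shows that the cover costs at least $m-Cd\sqrt m$.
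\end{proof}

The last bound follows the proofs in \cite{LS,Mat}, keeping track of the constants.

\begin{prop}\label{prop:disc}
For every $m$ we have $\Delta(m)\le Cd^{3/2}m^\alpha$.
\end{prop}

\begin{proof}
On a set of $n$ points, let $\mathcal N_j$ be an $\eta_j$-dense family of half-spaces, where $\eta_j=2^{-j}C_0n^{-1/d}$ and $j\ge0$. Take $\mathcal N_j=\{\emptyset\}$ if $\eta_j\ge1$. Otherwise we may take $|\mathcal N_j|\le2^{jd}n/32$, provided $C_0$ is large. Stop when $\eta_j<1/n$, so that the last family contains all half-spaces.

Apply the partial coloring lemma to the following vectors, omitting those that are zero. The indicator of each member of $\mathcal N_0$ gets parameter $0$. For $j\ge1$, the indicator of each member of $\mathcal N_j$ minus that of a nearest member of $\mathcal N_{j-1}$ gets parameter $4\sqrt{j(d+1)}$. The sum of the coordinates over any half-space then moves by at most $\sum_j4\sqrt{j(d+1)\eta_{j-1}n}=O(\sqrt d\,n^\alpha)$. Repeat on the coordinates that are not yet $\pm1$. Since $\alpha\ge1/4$, the total movement is still $O(\sqrt d\,n^\alpha)$.

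Starting from a suitable constant vector, we can thus split a set of $qm$ points with error $O(\sqrt d(qm)^\alpha)$ on all half-spaces. Moving that many points, we may also assume $|Y'|=\lfloor q/2\rfloor m$. The resulting parts satisfy $|A_i\cap H|\ge m\mu(H)-C\sqrt d\,m^\alpha$ for all $H\in\mathcal H$. Now sum over the at most $d+1$ half-spaces of a sparse cover.
\end{proof}

\section{Bounds on the tolerated Tverberg number}\label{sec:final}

We now translate the estimates for $\Delta$ into estimates for $N=N(d,t,r)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:random} and \ref{prop:manyparts} give $\Delta(m)\le C\sqrt{mdL}$. This is less than $m-t$ for $m=t+\lceil C'(\sqrt{tdL}+dL)\rceil$ with $C'$ large, so (i) follows from \eqref{eq:NDelta}.

Let $t\ge1$. If $\Delta(m)\ge x>0$ for all $m\in[t,2t]$, then $x\le t$, and \eqref{eq:NDelta} gives $N>r(t+\lfloor x\rfloor)$. As also $N\ge r(t+1)$, we get $N-rt\ge rx/2$. So for the lower bounds it suffices to estimate $\Delta(m)$ for $m\in[t,2t]$. Proposition \ref{prop:grid}, and Proposition \ref{prop:disc} with $m=t+\lceil C'd^3t^\alpha\rceil$, now give
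\begin{equation}\label{eq:poly}
c\,d^{-1}rt^\alpha\le N-rt\le Cd^3rt^\alpha\qquad\text{for all }t\ge1.
\end{equation}

Assume the hypothesis of (ii) and (iii), let $d$ exceed a large constant $d_0$, and let $m\in[t,2t]$. Put $D=\max\{1,\lfloor c_0L\rfloor\}$ with $c_0$ small, and let $K=2^p$ be the largest power of two not exceeding $2m/(dD)$. Then $K\ge2$, and there is a hard $D$-block in dimension at most $d/2$. If $L\le\sqrt d$, it is given by Lemma \ref{lem:first}. Otherwise $D\ge D_0$ and $m\ge dL^2$, so $K\ge D$ and Lemma \ref{lem:second} applies. Note that $PDK\le m$ for all $P\le d/2$, and that $dD\sqrt K\ge c\sqrt{tdL}$.

For (ii), suppose first that $d\le d_0$ or $a\ge\sqrt d/32$. Then $d^2\le C^a$ and $\sqrt{tdL}\le d2^at^\alpha$, so \eqref{eq:poly} suffices. Otherwise $K\le d^a$, and $k=4a$ satisfies $k2^{\lceil2p/k\rceil}\le8a\sqrt d\le d/4$. Lemma \ref{lem:copies}(b) with $P=\lfloor d/4\rfloor-1$ gives $\Delta(m)\ge c^a\sqrt{tdL}$.

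For (iii), note that $\lambda\ge2$, and let $C_1$ be a large constant. If $d\le C_1\lambda$, then \eqref{eq:poly} suffices. Otherwise $d>d_0$ and $\lambda=\log(4t/(dL))<d/C_1$. Then $t^{1/(2d)}=O(1)$, so the upper bound follows from (i). Also $p=O(\lambda)$, so $p\le d/16$. Lemma \ref{lem:copies}(a) with $P=\lfloor d/(4p+2)\rfloor-1$ gives $\Delta(m)\ge c\lambda^{-2}\sqrt{tdL}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Here $L=\log r$, and sufficiency follows from (i). Conversely, suppose $t\le MdL$ with $M$ fixed. We show that $N/(rt)$ stays away from $1$. For bounded $t$ this follows from $N\ge r(t+1)$, and for $t\ge dL$ it follows from (iii). In the remaining case $t$ and $d$ are large, so we can choose positive integers $D\le\max\{1,c_0L\}$ and $P\le d/8$ with $ct\le2PD\le t$. Lemmas \ref{lem:first} and \ref{lem:copies}(a) with $K=2$ give $\Delta(m)\ge ct$ for all $m\ge t$.
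\end{proof}

Our results leave some cases open. We do not know whether a power of $\lambda$ is needed in part (iii), and we have not determined the error term for $t<dL$. When $r>2^{\sqrt d}$, our matching lower bound starts at $t=dL^2$ instead of $t=dL$. By part (i), $N(d,t,r)=(1+o(1))rt$ holds uniformly in $r$ once $t/d^2\to\infty$, while Corollary \ref{cor:threshold} shows that $t/d^{3/2}\to\infty$ is necessary for this.

\begin{problem}
How fast must $t$ grow with $d$ so that $N(d,t,r)=(1+o(1))rt$ uniformly in $r$?
\end{problem}

\end{document}
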